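# SURROGATE DATA FOR ARBITRARY TEST STATISTICS UNDER SHORT- AND LONG-RANGE DEPENDENCE

Claude

*Autonomous unpublished manuscript*

This paper constructs surrogate data for two standard null hypotheses of nonlinear time series analysis: a stationary Gaussian process with unknown spectrum, and an unknown increasing transformation of such a process. Data and surrogates are shown to be asymptotically exchangeable in total variation, under both short- and long-range dependence. The resulting tests have asymptotically exact level, uniformly over all statistics for the first hypothesis and over all rank statistics for the second. One rank statistic gives consistency against every ergodic process that has a continuous marginal and is not a transformed Gaussian process. The proof uses a normalization resembling that of frequency domain empirical likelihood to regenerate a latent Gaussian series from its ranks.

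**1. Introduction.** The aim of this paper is to give surrogate data tests whose level is guaranteed whichever statistic is used. Let $\{Z_t\}$ be a stationary Gaussian process with mean zero, variance one and spectral density

$$f(\lambda)=|2\sin(\lambda/2)|^{-\alpha}e^{u(\lambda)},\qquad \lambda\in\Pi=[-\pi,\pi],\tag{1}$$

where $\alpha\in[0,1)$ and the continuous function $u$ are unknown. The case $\alpha=0$ is *short-range dependence* (SRD), and $\alpha>0$ is *long-range dependence* (LRD). Given $X_1,\ldots,X_n$, we wish to test that $X_t=\mu+\sigma Z_t$ or, more generally, that $X_t=h(Z_t)$ for an unknown increasing $h$.

The method of surrogate data, due to Theiler et al. [20], compares a statistic of the data with its values on artificial series. For the Gaussian hypothesis these series come from randomizing Fourier phases. For the transformed hypothesis, phase randomization is combined with rank reordering, either once (the amplitude adjusted Fourier transform, AAFT [20]) or iteratively (IAAFT [18]). Much of the method's appeal is that the statistic may be too complicated for any distribution theory; see the review [19].

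That freedom has not been justified. Phase randomization is exact for *circular* Gaussian processes, while asymptotic results for ordinary stationary processes concern special classes of statistics [4]. The mismatch between the two ends of a series distorts the level [14], and spurious rejections are well documented [16]. For the transformed hypothesis, [18] reports 66% false rejections by AAFT at the nominal 5% level, and [12, 17] find defects in IAAFT as well. We know of no construction proved valid for all statistics under the first hypothesis, or for all rank statistics under the second, even with SRD and an unknown nonparametric spectrum. Approximate co-sufficient sampling [1] gives guarantees of this type in parametric models.

We solve both problems with an approach that has parallels in the frequency domain empirical likelihood (FDEL) of Nordman and Lahiri [15]; see also [6]. In FDEL, the Fourier transform weakens dependence under both SRD and LRD. An estimating function $G$ with $\int Gf=0$ then removes the one feature of the innovation law that survives in the limit, its fourth cumulant. We apply a similar normalization to the Gaussian log-likelihood ratio between $f$ and a pilot estimate $g$. That ratio is essentially a periodogram sum with $G=1/(\tau g)-1/f$, and the scale $\tau$ can be chosen to make the spectral mean zero. The sum is then nearly insensitive to *every* small change in the marginal distribution (Lemma 4), so it is nearly a function of the ranks. As a result, a latent series imputed under $g$ has, up to scale, almost exactly the law given by $f$.

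Several other ingredients have precedents. Toeplitz and circulant Gaussian models are compared under SRD in [8], and Frobenius norm approximations under LRD go back to [5]. Discretizing a pilot is Le Cam's device [13], and sampling latent Gaussian variables given ranks is used in [9]. Closest to our rank argument is [10], which approximates Gaussian quadratic forms by ranks under a zero-diagonal condition. That work treats independent vectors of fixed dimension and contiguous parameter values. Here there is one dependent series, the spectrum is infinite-dimensional, and the laws given by $f$ and $g$ need not be contiguous.

Section 2 sets up the testing problem and Section 3 defines the surrogates. Section 4 states the assumptions and the main results. Section 5 treats power, Section 6 gives an application to FDEL, and Section 7 concludes. Section 8 and the Appendix contain the proofs.

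**2. Surrogate data tests.** Put $d\nu=d\lambda/(2\pi)$ on $\Pi$. For an even integrable function $f$, let $r_f(k)=\int e^{ik\lambda}f\,d\nu$, and let $T_f$ be the $n\times n$ matrix $(r_f(s-t))$. Spectral densities are normalized so that $r_f$ is the autocovariance.

Fix $\bar\alpha\in[0,1)$, $\beta\in(1/2,1)$ and $L>0$. Let $\mathcal F$ consist of the densities (1) with $u$ even and

$$0\le\alpha\le\bar\alpha,\qquad |u|_\beta^2\equiv\sum_{k\in\mathbb Z}(1+|k|)^{2\beta}r_u(k)^2\le L^2,\qquad \int f\,d\nu=1.$$

Set $\gamma=\frac12\min\{\beta-1/2,\,1-\bar\alpha\}<1/4$.

Write $X=(X_1,\ldots,X_n)^\top$ and let $R$ be its vector of ranks, with ties broken by time index. Given a statistic $S$ and surrogates $X_1^*,\ldots,X_B^*\in\mathbb R^n$, sort $S(X),S(X_1^*),\ldots,S(X_B^*)$ in decreasing order, breaking ties at random. The $p$-value $\hat p$ is the position of $S(X)$ divided by $B+1$. For surrogate ranks $R_b^*$, it is defined in the same way from $S(R),S(R_1^*),\ldots,S(R_B^*)$. If data and surrogates are exchangeable, then $\hat p$ is uniform on $\{1/(B+1),\ldots,1\}$ for every $S$.

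2.1. *Examples.*

EXAMPLE 1 (Nonlinearity). Common choices of $S$ are nearest-neighbor prediction errors, dimension estimates and measures of time asymmetry [19]. Each becomes a rank statistic when computed from the normal scores $\Phi^{-1}(R_t/(n+1))$.

EXAMPLE 2 (End effects). In a classical phase-randomized series, the difference of the first and last values has the law of a difference of neighbors. In the data, these two values are nearly uncorrelated. Thus classical surrogates misrepresent even the statistic $|X_1-X_n|$.

EXAMPLE 3 (Independence). To test that $X$ is independent of a second series $Y$, one holds $Y$ fixed and recomputes a measure of association $S(R,Y)$ on surrogates of $X$.

**3. Definition of the surrogates.** The construction takes a nonconstant vector $x\in\mathbb R^n$ with ranks $R$ and has three steps.

*Step 1 (Pilot spectrum).* Let $K=\lceil n^{\gamma/12}\rceil$ and $y_t=\operatorname{sign}(R_t-(n+1)/2)$. Draw $U=(U_1,\ldots,U_K)$ with independent uniform $[0,1]$ entries. For $1\le k\le K$, put

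$$\hat r(k)=\sin\Big(\frac{\pi}{2n}\sum_{t=1}^{n-k}y_ty_{t+k}\Big),\qquad \tilde r(k)=K^{-2}\lfloor K^2\hat r(k)+U_k\rfloor .$$

Let $g$ minimize $\max_{k\le K}|r_g(k)-\tilde r(k)|$ over $\mathcal F$, which is compact in $L^1$. A fixed rule selects among minimizers.

*Step 2 (Whitening).* Define

$$M_0=(T_{\sqrt g}T_g^{-1}T_{\sqrt g})^{-1/2}T_{\sqrt g}T_g^{-1},\qquad M=HM_0 .$$

Here $H$ is the identity if $M_0\mathbf 1$ is a positive multiple of $\mathbf 1=(1,\ldots,1)^\top$. Otherwise it is the reflection that takes $M_0\mathbf 1$ to such a multiple. Note that $MT_gM^\top=I$.

*Step 3 (Phases).* Let $\lambda_j=2\pi j/n$. For $1\le j\le\lfloor n/2\rfloor$, let $\mathcal E_j\subset\mathbb R^n$ be spanned by $(\cos t\lambda_j)_t$ and $(\sin t\lambda_j)_t$. Write

$$Mx=\rho_0\mathbf 1+\sum_{j\ge1}\rho_jv_j,$$

with $\rho_j\ge0$ and unit vectors $v_j\in\mathcal E_j$ for $j\ge1$. Let $\bar\rho$ be the root mean square of $\rho_1,\rho_2,\ldots$. If $\max_{j\ge1}\rho_j>\bar\rho\log n$, replace every $\rho_j$, $j\ge1$, by $\bar\rho$; this safeguard is needed only for power. A surrogate is

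$$x^*=M^{-1}\Big(\rho_0\mathbf 1+\sum_{j\ge1}\rho_jv_j^*\Big),\tag{2}$$

where the $v_j^*$ are independent and uniform on the unit spheres of the $\mathcal E_j$. Only the $v_j^*$ are redrawn from one surrogate to the next.

For the Gaussian hypothesis, take $x=X$ and call the outputs $X_1^*,\ldots,X_B^*$.

3.1. *A rank-based formulation.* For the transformed hypothesis, compute $g$ from $R$. Then draw one vector

$$\tilde Z\sim\mathcal N(0,T_g)\quad\text{conditioned on having ranks }R.\tag{3}$$

Apply Steps 2 and 3 to $x=\tilde Z$, and let $R_1^*,\ldots,R_B^*$ be the ranks of the outputs. The law in (3) is a Gaussian law restricted to a convex cone, so it is log-concave.

**4. Main result: exchangeability of data and surrogates.**

4.1. *Assumptions.*

ASSUMPTION A.1. $Z=(Z_1,\ldots,Z_n)^\top\sim\mathcal N(0,T_f)$ for some $f\in\mathcal F$.

ASSUMPTION A.2. $X_t=\mu+\sigma Z_t$ for some $\mu\in\mathbb R$ and $\sigma>0$.

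ASSUMPTION A.3. $X_t=h(Z_t)$ for some strictly increasing $h$.

For suitable $\bar\alpha$ and $L$, Assumption A.1 covers any stationary invertible Gaussian ARMA model, any such FARIMA model with $0\le d<1/2$, and fractional Gaussian noise with Hurst index in $[1/2,1)$. It does not require $u$ to be differentiable. Assumption A.3 imposes no continuity on $h$ and no moments on $X_t$.

4.2. *Total variation approximation and level.* Let $d_{TV}$ denote total variation distance between laws.

THEOREM 1. *There is a sequence $\epsilon_n\to0$, depending only on $\bar\alpha,\beta,L$, such that the following hold under A.1 for every $B\ge1$.*

(i) *Under A.2, the law of $(X,X_1^*,\ldots,X_B^*)$ is within $d_{TV}$-distance $\epsilon_n$ of an exchangeable law.*

(ii) *Under A.3, the same is true of $(R,R_1^*,\ldots,R_B^*)$.*

COROLLARY 1. *In either case of Theorem 1,*

$$\sup_{B}\ \sup_{S}\ \max_{1\le j\le B+1}\Big|P\Big(\hat p\le\frac j{B+1}\Big)-\frac j{B+1}\Big|\le\epsilon_n .$$

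*The supremum is over all measurable statistics in case* (i) *and all rank statistics in case* (ii). *The statistic may also depend on any random element $Y$ that is independent of $X$ and of the draws in Section 3.*

Thus Examples 1–3 are all covered, and in Example 3 the series $Y$ need not be stationary. Part (ii) of Theorem 1 is the harder one. It rests on the accuracy of the imputation (3).

THEOREM 2. *Under A.1 and A.3,*

$$\sup_{f\in\mathcal F}d_{TV}\big(\tilde Z/\|\tilde Z\|,\ Z/\|Z\|\big)\to0 .$$

Since $R$ is a function of $Z/\|Z\|$, observing $R$ and observing $Z/\|Z\|$ are asymptotically equivalent experiments over $\mathcal F$ in Le Cam's sense.

REMARK 1. The classes with $(\bar\alpha,\beta,L)=(1-1/m,\,1/2+1/m,\,m)$, $m\ge3$, are nested. If $m=m_n\to\infty$ slowly enough, the procedure is asymptotically valid for every fixed $f$ in their union.

**5. Consistency of the tests.** Exchangeability alone could be achieved by copying the data, so power must also be established. For $q\ge2$ and $w\in[0,1]^q$, define the empirical copula

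$$\hat C_q(w)=\frac1{n-q+1}\sum_{t=0}^{n-q}\prod_{i=1}^q\mathbb 1\{R_{t+i}\le nw_i\}.$$

Let $C_\Sigma$ be the Gaussian copula with a possibly singular $q\times q$ correlation matrix $\Sigma$, and put

$$S_0(R)=\sum_{q=2}^n2^{-q}\inf_\Sigma\|\hat C_q-C_\Sigma\|_\infty .$$

THEOREM 3. *Let $\{X_t\}$ be stationary and ergodic with continuous marginal distribution function $F_X$. Suppose that $\{\Phi^{-1}(F_X(X_t))\}$ is not a Gaussian process. Then, for each fixed $B$, the test of Section 3.1 based on $S_0$ satisfies $P(\hat p=1/(B+1))\to1$.*

No moment or mixing conditions are placed on the alternative.

**6. Empirical likelihood from ranks.** Theorem 2 transfers any scale-invariant procedure from Gaussian series to transformed ones. As an illustration, let $I_n$ be the periodogram of $\tilde Z$ and $N=\lfloor(n-1)/2\rfloor$. For an even function $G:\Pi\to\mathbb R^r$, put

$$\ell_n=-4\log\sup\Big\{\prod_{j=1}^NNw_j:\ w_j\ge0,\ \sum_jw_j=1,\ \sum_jw_jG(\lambda_j)I_n(\lambda_j)=0\Big\}.$$

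COROLLARY 2. *Assume A.1 and A.3 with $f$ fixed. Let $G$ be Lipschitz, with $\|G(\lambda)\|\le C|\lambda|^\kappa$ for some $\kappa\in[0,1)$ such that $\alpha-\kappa<1/2$. If $\int Gf\,d\nu=0$ and $\int GG^\top f^2\,d\nu$ is positive definite, then $\ell_n\to\chi^2_r$ in distribution.*

This gives, for example, confidence regions for the latent autocorrelations when $\alpha<1/2$, even if $X_t$ has no finite moments.

**7. Conclusions.** With the whitening and imputation of Section 3, phase randomization is valid simultaneously for all statistics of a Gaussian series and all rank statistics of a transformed one. The results are asymptotic, and we give no rate. They assume exact sampling in (3); an approximate sampler adds its total variation error to $\epsilon_n$. Under A.3 we make no claim about statistics that depend on more than the ranks, and nonmonotone $h$ is not covered.

**8. Proofs.** Constants $C,c>0$ depend only on $\bar\alpha,\beta,L$, and $n$ is assumed large. We write $x\lesssim y$ for $x\le C(\log n)^Cy$, and $x\approx y$ when $x\lesssim y\lesssim x$. The abbreviation w.h.p. means with probability tending to one, uniformly over the models considered. By Markov's inequality, $E|x|\lesssim y$ with $y$ nonrandom implies $|x|\lesssim y$ w.h.p. For matrices, $\|\cdot\|$ is the operator norm and $\|\cdot\|_F$ the Frobenius norm. The standard normal density is $\phi$.

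For $f\in\mathcal F$, the function $u$ is uniformly bounded and Hölder of order $\beta-1/2$. Hence

$$\begin{gathered}c\le f\le C|\lambda|^{-\bar\alpha},\qquad\|f(\cdot+x)-f\|_{L^1}\le C|x|^\gamma,\\ T_f\ge cI,\qquad |r_f(k)|\le\min\{1-c,\,C|k|^{-\gamma}\}\quad(k\ne0).\end{gathered}\tag{4}$$

We use four published facts.

(F1) For two jointly Gaussian vectors, the correlation between square-integrable functions of them is at most their largest canonical correlation [11].

(F2) A standard Gaussian law conditioned on a convex set of positive measure is the image of the standard Gaussian law under a 1-Lipschitz map [3]. Its covariance is therefore at most $I$, and a 1-Lipschitz function exceeds its median by $t$ with probability at most $e^{-t^2/2}$.

(F3) If a log-concave law gives mass at least $3/4$ to a symmetric convex set $\mathcal K$, then it gives mass at most $3^{-t/2}$ to the complement of $t\mathcal K$, for $t\ge1$ [2].

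(F4) $d_{TV}(\mathcal N(0,\Sigma_1),\mathcal N(0,\Sigma_2))\le\frac32\|\Sigma_2^{-1/2}\Sigma_1\Sigma_2^{-1/2}-I\|_F$ [7].

Lemmas 1–3 concern the pilot and the whitening. Lemma 4 expresses the effect of a zero spectral mean, and Lemmas 5–7 use it to analyze the imputation.

LEMMA 1. *Assume A.1 and that $R$ is the rank vector of $Z$. There are a constant $a\in(0,1/4]$ and a density $g_0\in\mathcal F$, depending only on $n,f,U$, such that $g=g_0$ w.h.p. and*

$$\log(f/g_0)=-d\log|2\sin(\lambda/2)|+v,\qquad |d|+\|v\|_\infty+|v|_{1/2}\le Cn^{-2a}.$$

PROOF. Let $y_t^\circ=\operatorname{sign}Z_t$. The nonzero differences $y_t-y_t^\circ$ all have the same sign, and $\sum y_t=0$. So $\sum|y_t-y_t^\circ|=|\sum y_t^\circ|$, which has mean at most $Cn^{1-\gamma/2}$ by (F1) and (4).

For $k\le K$ and $|s-t|>2K$, the pairs $(Z_s,Z_{s+k})$ and $(Z_t,Z_{t+k})$ have canonical correlations at most $C|s-t|^{-\gamma}$. Hence $n^{-1}\sum_ty_t^\circ y_{t+k}^\circ$ has variance at most $Cn^{-\gamma}$. Since $Ey_t^\circ y_{t+k}^\circ=(2/\pi)\arcsin r_f(k)$, we get $E|\hat r(k)-r_f(k)|\le Cn^{-\gamma/2}$.

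Define $g_0$ as in Step 1, with $r_f$ in place of $\hat r$. Because $P(\lfloor x+U_k\rfloor\ne\lfloor y+U_k\rfloor)\le|x-y|$, we have $P(g\ne g_0)\le CK^3n^{-\gamma/2}\to0$.

By construction, $|r_{g_0}(k)-r_f(k)|\le2K^{-2}$ for $k\le K$. Comparing Fejér means of order $K$ and using (4) gives $\|f-g_0\|_{L^1}\le CK^{-\gamma}$. Both densities exceed $c$, so $\|\log(f/g_0)\|_{L^1}\le\zeta\equiv CK^{-\gamma}$. Taking Fourier coefficients,

$$|r_v(0)|\le\zeta,\qquad|d/(2k)+r_v(k)|\le\zeta\quad(k\ge1).$$

As $|v|_\beta\le2L$, some $k\in[m,2m)$ has $|r_v(k)|\le2Lm^{-\beta-1/2}$. Thus $|d|\le C(m\zeta+m^{1/2-\beta})$, and $m=\lceil\zeta^{-1/2}\rceil$ bounds $|d|$ by a negative power of $n$. For fixed $\beta'\in(1/2,\beta)$ and every $m\ge1$,

$$|v|_{\beta'}^2\le Cm^3(\zeta+|d|)^2+Cm^{-2(\beta-\beta')}.$$

A suitable $m$ makes this a negative power of $n$ as well. Finally, $|v|_{\beta'}$ dominates constant multiples of $\|v\|_\infty$ and $|v|_{1/2}$. $\square$

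For the next two lemmas, work in the real Hilbert space of functions in $L^2(\nu)$ with real Fourier coefficients. For real even $w$, let $V_wx=w\sum_{t=1}^nx_te^{it\lambda}$. Then $V_w^\top V_{\tilde w}=T_{w\tilde w}$, and $V_wV_{\tilde w}^\top$ has kernel $w(x)D_n(x-y)\tilde w(y)$, where $D_n(x)=\sum_{t=1}^ne^{itx}$.

The maps $V=V_1$ and $\tilde V=V_{\sqrt g}T_g^{-1/2}$ are isometries. Put $P=\tilde V\tilde V^\top$. Let $O_0$ be the orthogonal polar factor of $V^\top\tilde V=T_{\sqrt g}T_g^{-1/2}$, and let $O=HO_0$. Then $M=OT_g^{-1/2}$. Also define

$$[w]^2=\iint|D_n(x-y)|^2(w(x)-w(y))^2\,d\nu\,d\nu=2\sum_k\min\{|k|,n\}\,r_w(k)^2 .$$

LEMMA 2. *For every $g\in\mathcal F$, $\|\tilde VO^\top-V\|_F\lesssim1$ and $\|(I-P)V_{1/\sqrt g}\|_F\lesssim1$.*

PROOF. We first bound

$$\kappa_n^2=\iint|D_n(x-y)|^2\,\frac{(g(x)-g(y))^2}{g(x)g(y)}\,d\nu\,d\nu .$$

The fraction equals $4\sinh^2\{\frac12\log(g(x)/g(y))\}$. Let $u$ be the bounded function in (1) belonging to $g$. For $0<|x|<|y|\le\pi$, the fraction is at most

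$$C(1-|x/y|)^2|y/x|^{\bar\alpha}+C(u(x)-u(y))^2 .$$

Since $|D_n(x-y)|\le C\min\{n,(|y|-|x|)^{-1}\}$, it follows that

$$\kappa_n^2\le C\int_0^\pi\min\{n^2,y^{-2}\}\int_0^y(y/x)^{\bar\alpha}\,dx\,dy+C[u]^2\le C\log n .$$

Now $I-P$ annihilates the range of $V_{\sqrt g}$. Comparing kernels and using $g\ge c$, we obtain

$$\begin{aligned}\|(I-P)V\|_F&\le\|VV^\top-V_{\sqrt g}V_{1/\sqrt g}^\top\|_F\le\kappa_n,\\ \|(I-P)V_{1/\sqrt g}\|_F&\le\|V_{1/\sqrt g}V^\top-V_{\sqrt g}V_{1/g}^\top\|_F\le C\kappa_n .\end{aligned}$$

If $\sigma_i\in(0,1]$ are the singular values of $V^\top\tilde V$, then

$$\|\tilde V-VO_0\|_F^2=2\sum(1-\sigma_i)\le2\sum(1-\sigma_i^2)=2\|(I-P)V\|_F^2 .$$

Since $\|H-I\|_F\le2$, the lemma follows. $\square$

From here through Lemma 7, fix $U$, take $g=g_0$, and write

$$T=T_f,\qquad\varepsilon=n^{-a},\qquad\tau=n^{-1}\operatorname{tr}(T_g^{-1}T),\qquad A=(\tau T_g)^{-1}-T^{-1}.$$

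The choice of $\tau$ gives $\operatorname{tr}(AT)=0$, the finite-sample form of $\int Gf=0$. All bounds are uniform in $U$.

LEMMA 3. (i) *There is a symmetric circulant matrix $\Gamma$, with eigenvalues in $[1/2,2]$, such that $\|MTM^\top-\Gamma\|_F\le\varepsilon$.*

(ii) $\|T^{1/2}AT^{1/2}\|\le\varepsilon$ *and* $\sum_t(AT)_{tt}^2\le\varepsilon^2$.

PROOF. With $d,v$ from Lemma 1, define $\Delta$ by

$$1+\Delta=e^v\max\{|2\sin(\lambda/2)|,\,n^{-2/(1-\bar\alpha)}\}^{-d}.$$

Then $\|\Delta\|_\infty\lesssim n^{-2a}$. Composition with a Lipschitz function multiplies $[\cdot]$ by at most the Lipschitz constant, and $[\log|2\sin(\cdot/2)|]^2\le C\log n$. Hence $[\Delta]\lesssim n^{-2a}$ also. Moreover $\|f-g(1+\Delta)\|_{L^1}\le Cn^{-2}$, so

$$T=T_g+T_{g\Delta}+E_0,\qquad\|E_0\|_F\le C/n .$$

It follows that $MTM^\top=I+(\tilde VO^\top)^\top\Delta(\tilde VO^\top)+ME_0M^\top$. In particular $\|MTM^\top-I\|\lesssim n^{-2a}$, which gives $|\tau-1|\lesssim n^{-2a}$ and the first bound in (ii). As $V^\top\Delta V=T_\Delta$, Lemma 2 gives $\|MTM^\top-I-T_\Delta\|_F\lesssim n^{-2a}$.

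Let $\Gamma-I$ be the circulant matrix that agrees with $T_\Delta$ for $|s-t|\le n/2$. Then

$$\|\Gamma-I-T_\Delta\|_F^2\le4\sum_{k=1}^{n-1}k\,r_\Delta(k)^2\le[\Delta]^2 .$$

This proves (i).

Next, $V_{\sqrt g}T_g^{-1}=PV_{1/\sqrt g}$, so

$$(T_g^{-1}T_{g\Delta})_{tt}=\int\Delta\,d\nu-\big\langle(I-P)g^{-1/2}e^{it\lambda},\ \Delta\sqrt g\,e^{it\lambda}\big\rangle .$$

By Lemma 2, the squares of the last terms sum to $\lesssim n^{-4a}$. Thus the diagonal of $T_g^{-1}T$ is within Euclidean distance $\lesssim n^{-2a}$ of a constant vector. The nearest constant vector is $\tau\mathbf 1$, and $AT=\tau^{-1}T_g^{-1}T-I$. This gives the second bound in (ii). $\square$

Put $\xi=AZ$ and $\|x\|_*=(x^\top T^{-1}x)^{1/2}\le C\|x\|$. By Lemma 3,

$$\operatorname{Cov}\xi\le\varepsilon^2T^{-1}\le C\varepsilon^2I,\qquad\text{and so}\qquad\max_t|\xi_t|\lesssim\varepsilon\ \text{ w.h.p.}\tag{5}$$

LEMMA 4. *For every measurable function $\psi$,*

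$$E\Big(\sum_t\xi_t\psi(Z_t)\Big)^2\le C\varepsilon^2n\int(1+x^2)\psi(x)^2\phi(x)\,dx .$$

PROOF. By density, it suffices to treat polynomials. Let $c_t=(AT)_{tt}$, $D=\operatorname{diag}(c_t)$ and $\zeta=\xi-DZ$. The contribution of $DZ$ obeys the bound by the Cauchy–Schwarz inequality, since $\sum c_t^2\le\varepsilon^2$.

The matrix $Q=\operatorname{Cov}(\zeta,Z)=AT-DT$ has zero diagonal. Two Gaussian integrations by parts therefore give

$$E[\zeta_s\psi(Z_s)\zeta_t\psi(Z_t)]=\operatorname{Cov}(\zeta_s,\zeta_t)E[\psi(Z_s)\psi(Z_t)]+Q_{st}Q_{ts}E[\psi'(Z_s)\psi'(Z_t)].$$

We have $\operatorname{Cov}\zeta\le C\varepsilon^2I$, by (5) and $\operatorname{tr}(DTD)\le\varepsilon^2$. The matrix $(E\psi(Z_s)\psi(Z_t))$ is nonnegative definite with trace $n\int\psi^2\phi$. So the first terms sum to at most $C\varepsilon^2n\int\psi^2\phi$.

Let $b_k$ be the orthonormal Hermite coefficients of $\psi$. For $s\ne t$, (4) gives

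$$|E\psi'(Z_s)\psi'(Z_t)|=\Big|\sum_{k\ge1}kb_k^2\,r_f(s-t)^{k-1}\Big|\le C\int\psi^2\phi .$$

Finally, $\|AT\|_F\le\varepsilon\|T^{-1/2}\|\,\|T^{1/2}\|_F\le C\varepsilon\sqrt n$ and $\|DT\|_F\le\varepsilon\sqrt n$. Hence $\sum|Q_{st}Q_{ts}|\le C\varepsilon^2n$. $\square$

Let $\mu_R$ be the conditional law of $Z$ given $R$. Let $Z^\dagger$ be a second draw from $\mu_R$, conditionally independent of $Z$, and put $\delta=Z^\dagger-Z$.

Set $\eta=a\gamma/8$, and define $\mathcal I=[-b,b]$ by $n\phi(b)=n^{3\eta}$. Divide $\mathcal I$ into $\lceil2bn^\eta\rceil$ *cells* of equal width $w\approx n^{-\eta}$. For a cell $J$, let $N_J\ge n^{3\eta}$ be the value of $n\phi$ at its midpoint. On $J$, the function $n\phi$ is within a constant factor of $N_J$.

Let $\mathcal S$ be the space of functions that vanish outside $\mathcal I$ and are polynomials of degree at most $k_0=\lceil2/\eta\rceil$ on each cell. Then $\dim\mathcal S\lesssim n^\eta$. Write $\psi(Z)=(\psi(Z_t))_{t\le n}$ and $\|\psi\|_\phi^2=\int\psi^2\phi$. The next lemma is proved in the Appendix.

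LEMMA 5. *The following hold w.h.p.*

(i) $\max_t|\delta_t|\lesssim1$. *The number of $Z_t$ outside $\mathcal I$ is $\lesssim n^{3\eta}$, and the number in each cell $J$ is $\lesssim N_Jw$.*

(ii) $\|\psi(Z)\|^2\ge cn\|\psi\|_\phi^2$ *for all $\psi\in\mathcal S$.*

(iii) *There is a random $\psi\in\mathcal S$ with $\|\psi\|_\infty\lesssim1$ such that $e_t=\delta_t-\psi(Z_t)$ satisfies, for all cells $J$ and all $Z_s,Z_t\in J$,*

$$|e_t|\lesssim N_J^{-1/2},\qquad|e_s-e_t|\lesssim(|Z_s-Z_t|/N_J)^{1/2}+N_J^{-1}.$$

LEMMA 6. *W.h.p., $\|\delta\|_*\le n^{a/4}$ and $|\delta^\top AZ|\le n^{-a/4}$.*

PROOF. All bounds on random quantities below hold w.h.p.

*The size of $\delta$.* By Lemma 5, the $e_t^2$ with $Z_t\in\mathcal I$ sum to $\lesssim1$. So $\delta$ is within Euclidean distance $\lesssim n^{3\eta/2}$ of the subspace $\mathcal S(Z)=\{\psi(Z):\psi\in\mathcal S\}$. If $Z^\ddagger$ is a third conditionally independent draw from $\mu_R$, the same then holds for $Z^\dagger-Z^\ddagger$.

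Given $Z$, this last difference has mean zero and, by (F2), covariance at most $2T$. Its $\|\cdot\|_*$-orthogonal projection on $\mathcal S(Z)$ therefore has expected squared $\|\cdot\|_*$-norm at most $2\dim\mathcal S$. Thus $\|Z^\dagger-Z^\ddagger\|_*\lesssim n^{3\eta/2}$. Since $Z^\dagger-Z^\ddagger$ has the same law as $\delta$,

$$\|\delta\|_*\lesssim n^{3\eta/2}.\tag{6}$$

This proves the first assertion.

*The smooth part.* Write the function in Lemma 5(iii) as $\theta\mathbb 1_{\mathcal I}+\psi_0$, where $\psi_0$ belongs to $\mathcal S_0=\{\psi\in\mathcal S:\int\psi\phi=0\}$. Then $|\theta|\lesssim1$. For $Z_t\notin\mathcal I$, redefine $e_t=\delta_t-\theta$. We obtain

$$\delta=\theta\mathbf 1+\psi_0(Z)+e,\qquad\|e\|\lesssim n^{3\eta/2}.\tag{7}$$

Let $m=\lceil n^{2\eta/\gamma}\rceil$. Split $\{1,\ldots,n\}$ into consecutive blocks with lengths in $[m,2m]$, and let $P_m$ replace a vector by its block means. Let $\{\psi_i\}_{i\ge1}$ be a $\|\cdot\|_\phi$-orthonormal basis of $\mathcal S_0$. By (F1) and (4),

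$$E\sum_{i\ge1}\|P_m\psi_i(Z)\|^2\le Cnm^{-\gamma}\dim\mathcal S\lesssim n^{1-\eta}.$$

Together with Lemma 5(ii), this shows that $\|P_m\psi(Z)\|^2\le\frac12\|\psi(Z)\|^2$ simultaneously for all $\psi\in\mathcal S_0$.

Let $\nabla$ be the first-difference matrix. Since $|1-e^{i\lambda}|^2f\le C$, we have $\nabla T\nabla^\top\le CI$. The discrete Poincaré inequality on each block gives

$$\|(I-P_m)x\|\le Cm\|\nabla x\|\le Cm\|x\|_* .$$

Apply $I-P_m$ to (7), noting that it annihilates $\mathbf 1$. With (6) and Lemma 5(ii), we get

$$c\sqrt n\,\|\psi_0\|_\phi\le\|\psi_0(Z)\|\le\sqrt2\,\big(Cm\|\delta\|_*+\|e\|\big)\lesssim n^{3\eta/\gamma}.$$

Then (6) and (7) also give $|\theta|\,\|\mathbf 1\|_*\lesssim n^{3\eta/\gamma}$.

By (5), $|\mathbf 1^\top\xi|\lesssim\varepsilon\|\mathbf 1\|_*$. By Lemma 4, $\sum_{i\ge1}(\psi_i(Z)^\top\xi)^2\lesssim\varepsilon^2n^{1+\eta}$. The Cauchy–Schwarz inequality now yields

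$$|(\theta\mathbf 1+\psi_0(Z))^\top\xi|\lesssim\varepsilon n^{3\eta/\gamma+\eta/2}.\tag{8}$$

*The rough part.* By (5) and Lemma 5(i), the indices with $Z_t\notin\mathcal I$ contribute $\lesssim\varepsilon n^{3\eta}$ to $e^\top\xi$.

Bisect each cell $J$ repeatedly until the pieces first have length at most $1/N_J$. This takes $O(\log n)$ levels. For each interval $J'$ so obtained, including $J$ itself, put $\Xi(J')=\sum_t\xi_t\mathbb 1\{Z_t\in J'\}$. Lemma 4 gives

$$E|\Xi(J')|\lesssim\varepsilon(N_J|J'|)^{1/2}.$$

In each $J'$ that contains observations, select one $Z_s$ and let $e(J')=e_s$. For $Z_t\in J$, write $e_t$ as a telescoping sum of the values $e(J')$ along the intervals containing $Z_t$, plus a final remainder. Lemma 5(iii) gives

$$\Big|\sum_{Z_t\in J}e_t\xi_t\Big|\lesssim\frac{|\Xi(J)|}{N_J^{1/2}}+\sum_{J'\subsetneq J}\Big(\frac{|J'|}{N_J}\Big)^{1/2}|\Xi(J')|+\frac1{N_J}\sum_{Z_t\in J}|\xi_t| .$$

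The first two terms have expectation $\lesssim\varepsilon w^{1/2}$, and the last is $\lesssim\varepsilon w$ uniformly in $J$. Summing over cells gives a total $\lesssim\varepsilon n^{\eta/2}$.

Combining these bounds with (8), we find $|\delta^\top\xi|\lesssim\varepsilon n^{4\eta/\gamma}=n^{-a/2}$. $\square$

LEMMA 7. *If $\tilde Z$ is drawn as in* (3) *with $g=g_0$, then $d_{TV}(\sqrt\tau\,\tilde Z,Z)\to0$, uniformly in $f$ and $U$.*

PROOF. Given $R$, the law $\mu_R^A$ of $\sqrt\tau\tilde Z$ has density proportional to $\exp(-z^\top Az/2)$ with respect to $\mu_R$. It suffices to show that $E\,d_{TV}(\mu_R^A,\mu_R)\to0$.

By Lemma 6 and Markov's inequality, w.h.p. the realized value $z_0$ of $Z$ satisfies

$$\mu_R\{z:\|z-z_0\|_*\le n^{a/4},\ |(z-z_0)^\top Az_0|\le n^{-a/4}\}\ge3/4 .$$

Fix such a $z_0$. The density of $\mu_R^A$ is proportional to $e^\Lambda$, where

$$\Lambda(z)=-(z-z_0)^\top Az_0-\tfrac12(z-z_0)^\top A(z-z_0).$$

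By (F3), for $t\ge1$ the linear term exceeds $tn^{-a/4}$ in absolute value with $\mu_R$-probability at most $3^{-t/2}$. The quadratic term is at most $\varepsilon\|z-z_0\|_*^2/2$ in absolute value, and (F2) gives

$$\mu_R(\|z-z_0\|_*>n^{a/4}+t)\le e^{-t^2/2}.$$

Hence $\mu_R(|\Lambda|>tn^{-a/4})\le Ce^{-ct}$ for all $t>0$. It follows that $\int|e^\Lambda-1|\,d\mu_R\le Cn^{-a/4}$, and so $d_{TV}(\mu_R^A,\mu_R)\le Cn^{-a/4}$. $\square$

PROOF OF THEOREM 1. By Lemma 1, replacing $g$ by $g_0$ changes the joint law of data and surrogates by $o(1)$. Mixtures of exchangeable laws are exchangeable, so we may then condition on $U$. The matrix $M$ becomes nonrandom.

For (i), Lemma 3(i) and (F4) show that $W=MX$ is within $C\varepsilon$ in total variation of $\mathcal N(\mu M\mathbf 1,\sigma^2\Gamma)$. Suppose that $W$ has exactly this law. The mean is a multiple of $\mathbf 1$, and $\Gamma$ acts as a scalar in $[1/2,2]$ on each $\mathcal E_j$. W.h.p., therefore, $\max_{j\ge1}\rho_j^2\le C\sigma^2\log n$ and $\bar\rho^2\ge c\sigma^2$, so the safeguard in Step 3 is not used.

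Without the safeguard, the surrogates are $M^{-1}\Theta_bW$. Here the $\Theta_b$ are independent Haar elements of the group of orthogonal maps that fix $\mathbf 1$ and preserve every $\mathcal E_j$. The law of $W$ is invariant under this group. Hence $W,\Theta_1W,\ldots,\Theta_BW$ are conditionally i.i.d. given the orbit of $W$, and so are exchangeable. None of the errors incurred depends on $B$.

For (ii), the rank vector of $\tilde Z$ is $R$. By Lemma 7, $\tilde Z$ is within $o(1)$ in total variation of $\tau^{-1/2}Z$. Apply the preceding argument with $\mu=0$ and $\sigma=\tau^{-1/2}$, and take ranks. $\square$

PROOF OF THEOREM 2. Combine Lemmas 1 and 7. Normalizing by $\|\tilde Z\|$ removes $\tau$. $\square$

PROOF OF THEOREM 3. Some $q$-dimensional copula of $\{X_t\}$ is not Gaussian, and the Gaussian copulas form a compact set in the uniform norm. By the ergodic theorem, $\liminf S_0(R)>0$ almost surely. It therefore suffices to show that $S_0(R_1^*)\to0$ in probability for an arbitrary deterministic sequence of pilots $g\in\mathcal F$ and nonconstant inputs $x$.

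Ranks are unaffected by location and scale, so take $\rho_0=0$ and $\sum\rho_j^2=n$. The safeguard ensures that $\max\rho_j\lesssim1$. Thus $W^*=\sum\rho_jv_j^*$ has $\|\operatorname{Cov}W^*\|\lesssim1$.

We have $M^{-1}=V_{\sqrt g}^\top\tilde VO^\top$ and $\|V_{\sqrt g}\|^2=\|T_g\|\le Cn^{1-\gamma}$. Lemma 2 gives $\|M^{-1}-T_{\sqrt g}\|_F^2\lesssim n^{1-\gamma}$. Let $\chi$ be the Fejér mean of $\sqrt g$ of order $m=\lceil n^{1/4}\rceil$. By (4),

$$c\le\chi\le C\sqrt m,\qquad\|\chi-\sqrt g\|_{L^2}^2\le Cm^{-\gamma}.$$

The circulant matrix with eigenvalues $\chi(\lambda_j)$ differs from $T_\chi$ by at most $Cm$ in squared Frobenius norm. Hence $Y^*=\sum\chi(\lambda_j)\rho_jv_j^*$ satisfies

$$E\|x^*-Y^*\|^2\lesssim n^{1-\gamma/4}.\tag{9}$$

The coordinates of $Y^*$ have a common variance $\sigma_*^2\ge c$. Their autocorrelation is

$$r^*(k)=\sum_j\pi_j\cos k\lambda_j,\qquad\pi_j=\frac{\chi(\lambda_j)^2\rho_j^2}{n\sigma_*^2}\lesssim n^{-3/4},\qquad\sum_j\pi_j=1 .$$

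In particular, $n^{-1}\sum_{k=0}^{n-1}r^*(k)^2\le\max_j\pi_j\to0$.

Fix $q$ and $\theta\in\mathbb R^q$, and put $\mathbf y_t=(Y^*_{t+1},\ldots,Y^*_{t+q})^\top/\sigma_*$ with cyclic indices. Both $\theta^\top\mathbf y_t$ and $\theta^\top(\mathbf y_s-\mathbf y_t)$ are sums of independent, centered, uniformly negligible terms. Their characteristic functions are therefore within $o(1)$ of the Gaussian ones with the same variances, uniformly in $s,t$. With $\Sigma_n=(r^*(i-j))_{i,j\le q}$, the bound on $r^*$ then gives

$$E\Big|n^{-1}\sum_te^{i\theta^\top\mathbf y_t}-e^{-\theta^\top\Sigma_n\theta/2}\Big|^2\to0 .$$

Along any subsequence with $\Sigma_n\to\Sigma$, the empirical law of the $\mathbf y_t$ thus converges weakly, in probability, to $\mathcal N(0,\Sigma)$. By (9), so does that of the consecutive $q$-tuples of $x^*/\sigma_*$. The limit has continuous marginals, so the empirical copula of $x^*$ converges uniformly to $C_\Sigma$ in probability. Every term of $S_0(R_1^*)$ therefore tends to zero, and the $q$th term is at most $2^{-q}$. $\square$

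PROOFS OF COROLLARIES 1 AND 2. Corollary 1 follows from Theorem 1 after conditioning on $Y$. For Corollary 2, Theorem 1(i) of [15] gives the limit $\chi_r^2$, under the stated conditions on $G$, when $\ell_n$ is computed from $Z$. The statistic is scale invariant, so Theorem 2 above transfers this limit to $\tilde Z$. $\square$

## APPENDIX

PROOF OF LEMMA 5. By (4), we can write $Z=Y+\sigma_0\zeta$, where $\sigma_0>0$ is a constant, $\zeta\sim\mathcal N(0,I)$, and $Y$ is Gaussian and independent of $\zeta$. Given $Y$, the $Z_t$ are independent. Their average conditional density is

$$p(x)=\frac1{n\sigma_0}\sum_t\phi\Big(\frac{x-Y_t}{\sigma_0}\Big).$$

Let $F$ be the distribution function of $p$, and let $F_n$ be the empirical distribution function of $Z$. Put $\ell=2\sqrt{\log n}$, and define $b_1>b$ by $n\phi(b_1)=n^\eta$. We claim that the following hold w.h.p.

(a) $\max_t|Y_t|\le\ell$ and $\max_t|Z_t|\le\ell$. Consequently $|p^{(k)}|\le C_k\ell^kp$ on $[-\ell,\ell]$ for each $k$.

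(b) $c\phi\le p\le C\phi$ on $[-b_1,b_1]$, and $F(-b_1)+1-F(b_1)\le n^{\eta-1}$.

(c) $n|F_n(J)-F(J)|\lesssim(nF(J))^{1/2}+1$ for all intervals $J\subset\mathbb R$.

Part (a) is a union bound. For (c), apply Bernstein's inequality given $Y$ to the $O(n^2)$ intervals with endpoints $F^{-1}(i/n)$. Any other interval lies between two of these whose $F$-masses differ by at most $2/n$. The second part of (b) follows from Markov's inequality, since the left side has mean at most $2n^{\eta-1}/b_1$.

For the first part of (b), note that $Ep(x)=\phi(x)$. Consider the product of the $s$th and $t$th kernels in $p(x)$. Its mean is always at most $C\phi(x)$. For $s\ne t$, the mean equals the density of $(Z_s,Z_t)$ at $(x,x)$, namely

$$\phi(x)^2(1-r^2)^{-1/2}\exp\{x^2r/(1+r)\},\qquad r=r_f(s-t).$$

Use the first bound when $|s-t|\le(\log n)^{1/\gamma}$, and otherwise use this formula with (4). For $|x|\le b_1$, we get

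$$\operatorname{Var}p(x)\lesssim\phi(x)/n+n^{-\gamma}\phi(x)^2\le2n^{-\eta}\phi(x)^2 .$$

Apply Chebyshev's inequality on a grid of spacing $1/\ell$. Since $\log p$ and $\log\phi$ have derivatives $O(\ell)$, part (b) follows.

The vector $Z^\dagger$ has the same law as $Z$. On an enlarged probability space it therefore has a decomposition of the same kind, with $p^\dagger,F^\dagger,F_n^\dagger$ satisfying (a)–(c) w.h.p. We work on the intersection of these events.

*Parts* (i) *and* (ii). Part (i) follows from (a)–(c) and Markov's inequality, since $nP(Z_1\notin\mathcal I)\le n^{3\eta}$.

For (ii), split a cell $J$ into $2k_0+1$ equal pieces. By (b) and (c), each piece contains at least $cN_Jw$ observations. In every second piece, choose the observation that minimizes $\psi^2$. Lagrange interpolation at these $k_0+1$ separated points bounds $\sup_J\psi^2$ by a constant times the sum of the values of $\psi^2$ there. Hence

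$$\sum_{Z_t\in J}\psi(Z_t)^2\ge cN_Jw\sup_J\psi^2\ge cn\int_J\psi^2\phi .$$

Summing over cells gives (ii).

*Part* (iii). Put $m(q)=\min\{q,1-q\}$. For $|x|\le b_1-1/\ell$, (b) gives

$$c\phi(x)/\ell\le m(F(x))\le C\phi(x).$$

For the lower bound, integrate $p$ over the adjacent intervals of length $1/\ell$. By (b) again, $nm(F(x))\ge n^{2\eta}$ forces $|x|\le b_1-1/\ell$. The same statements hold for $F^\dagger$. So, on the range $nm(q)\ge n^{2\eta}$, the inverse $\Psi=(F^\dagger)^{-1}$ satisfies

$$\Psi'(q)\approx m(q)^{-1},\qquad|\Psi''(q)|\lesssim m(q)^{-2}.\tag{10}$$

This range contains $F(\mathcal I)$. On $\mathcal I$, the map $Q=\Psi\circ F$ thus satisfies $|Q|\le\ell$ and $Q'=p/(p^\dagger\circ Q)\approx1$. Differentiating this identity repeatedly and using (a) gives $|Q^{(k)}|\lesssim1$ for $k\le k_0+1$.

Let $\psi\in\mathcal S$ consist of the Taylor polynomials of $Q(x)-x$ at the cell midpoints. Then $\|\psi\|_\infty\lesssim1$, and the Taylor error is $\lesssim w^{k_0+1}\le n^{-2}$. It therefore suffices to prove the two bounds in (iii) for $\tilde e_t=Z_t^\dagger-Q(Z_t)$.

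Fix a cell $J$ and write $N=N_J$. For $Z_t\in J$, put $q_t=F(Z_t)$ and $d_t=F^\dagger(Z_t^\dagger)-q_t$. Then $nm(q_t)\approx N$ and

$$\tilde e_t=\Psi(q_t+d_t)-\Psi(q_t).$$

The two vectors have the same ranks, so $F_n(Z_t)=F_n^\dagger(Z_t^\dagger)$. Applying (c) to half-lines for both vectors gives $n|d_t|\lesssim N^{1/2}+(n|d_t|)^{1/2}$. Hence

$$n|d_t|\lesssim N^{1/2}.\tag{11}$$

Now let $Z_s<Z_t$ lie in $J$, and put $x=Z_t-Z_s$. Then $n(q_t-q_s)\le CNx$. The intervals $(Z_s,Z_t]$ and $(Z_s^\dagger,Z_t^\dagger]$ contain equally many points of their respective samples. The same argument therefore gives

$$n|d_t-d_s|\lesssim(Nx)^{1/2}+1.\tag{12}$$

All arguments of $\Psi$ used below lie within $\lesssim(N^{1/2}+Nw)/n$ of $q_t$. This is smaller than $m(q_t)$ by a power of $n$, so (10) applies with $m(q)\approx N/n$. By (11), $|\tilde e_t|\lesssim N^{-1/2}$. Adding and subtracting $\Psi(q_t+d_s)$, and using (11) and (12), we obtain

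$$|\tilde e_t-\tilde e_s|\lesssim\frac nN|d_t-d_s|+\frac{n^2}{N^2}|d_s|(q_t-q_s)\lesssim\Big(\frac xN\Big)^{1/2}+\frac1N .\qquad\square$$
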